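\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BE}{\mathbb E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Congruent Numbers and Selmer Groups in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

The congruent numbers are the positive integers that occur as areas of right triangles with rational sides. An integer $n$ is one of them exactly when the curve $E^{(n)}: ny^2=x^3-x$ has positive rank. The first invariant to examine is
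$$s(n)=\dim_{\BF_2}\Sel_2(E^{(n)}/\BQ)-2=\mathrm{rank}\,E^{(n)}(\BQ)+\dim_{\BF_2}\Sha(E^{(n)}/\BQ)[2].$$
If $s(n)=0$, then $n$ is not congruent. The congruent numbers that Tian \cite{Tian} constructed from Heegner points all have $s(n)=1$. For square-free $n$, the number $s(n)$ is even if $n\equiv1,2,3\bmod 8$ and odd if $n\equiv 5,6,7\bmod 8$. Heath-Brown \cite{HB2} (for odd $n$) and Kane \cite{Kane} proved that, among the square-free $n$ with $s(n)\equiv r\bmod 2$, those with $s(n)=r$ have density
$$\alpha_r=\frac{2^r}{\prod_{j=1}^r(2^j-1)}\prod_{j\ge1}(1+2^{-j})^{-1}.$$
Thus $\alpha_0=0.419\ldots$ and $\alpha_1=0.838\ldots$.

This says nothing about how the Selmer groups of neighbouring integers are related. By analogy with Chowla's conjecture for the Liouville function, one expects $s(n),s(n+h),\dots,s(n+kh)$ to be independent once their parities are given. We prove this for almost all gaps $h$ in a very short range.

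Throughout, $X\to\infty$ and $H=H(X)\le X$ is an integer such that
\begin{equation}\label{H}
\log H/\log\log X\longrightarrow\infty .
\end{equation}
In other words, $H$ need only exceed every fixed power of $\log X$.

\begin{thm}\label{short}
Fix $r\ge0$. For all but $o(X)$ integers $x\le X$, the number of square-free $n\in(x,x+H]$ with $s(n)=r$ is
$$\bigl(3\alpha_r/\pi^2+o(1)\bigr)H.$$
\end{thm}

\begin{remark}
The results of Heath-Brown and Kane average over all $n\le X$, as does Smith's work on $2^\infty$-Selmer groups \cite{Smith}. Bortolussi \cite{Bor} studies $s(n)$ in arithmetic progressions. Theorem \ref{short} is a counterpart of the theorem of Matom\"aki and Radziwi\l\l\ \cite{MR} on multiplicative functions. Their theorem does not apply here, since $s(mn)$ is not determined by $s(m)$ and $s(n)$.
\end{remark}

For several curves at once we have the following result.

\begin{thm}\label{gaps}
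Fix $k\geq1$ and $r_0,\dots,r_k\ge0$, and suppose also that $H=o(X)$. Let $\mathcal N_h$ be the set of $n\le X$ such that, for $0\le i\le k$, the integer $n+ih$ is square-free and $s(n+ih)\equiv r_i\bmod2$. For all but $o(H)$ positive integers $h\le H$,
$$\#\{n\in\mathcal N_h:\ s(n+ih)=r_i\text{ for }0\le i\le k\}=\alpha_{r_0}\cdots\alpha_{r_k}\,\#\mathcal N_h+o(X).$$
\end{thm}

\begin{remark}
By \cite{Smith} and the $2$-converse theorem announced in \cite{OA} (see also \cite{BT} for rank zero), $E^{(n)}$ has rank at most one and finite Shafarevich--Tate group for almost all $n$. Granting this, Theorems \ref{short} and \ref{gaps} describe the distribution of the groups $\Sha(E^{(n)}/\BQ)[2]$. Our proofs do not use these results.
\end{remark}

Both theorems follow from a stronger statement about a larger class of curves. From now on let
$$E:\ y^2=(x-e_1)(x-e_2)(x-e_3),\qquad b_i=\prod_{j\ne i}(e_i-e_j),$$
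with integers $e_1<e_2<e_3$. Assume that no $b_i$ is a square, which means that $E$ has no rational cyclic subgroup of order $4$. For the congruent number curve the $b_i$ are $2,-1,2$. Define $s(n)$ as above for every $n\ge1$, and put
$$g_r(n)=1_{s(n)=r}-\alpha_r\,1_{s(n)\equiv r\bmod2}.$$
Let $F$ be a function on an interval $I$ of integers. Its Gowers norm $\|F\|_{U^d(I)}$ is the $2^d$-th root of the average of
$$\prod_{\iota\in\{0,1\}^d}\mathcal C^{|\iota|}F(n+\iota_1h_1+\dots+\iota_dh_d)$$
over those $(n,h_1,\dots,h_d)$ for which all the arguments lie in $I$. Here $\mathcal C$ is complex conjugation.

\begin{thm}\label{main}
Fix $r\ge0$ and $d\ge2$, and let $H\le X$ satisfy \eqref{H}. Uniformly for multiplicative functions $f$ with $|f|\le1$,
$$\frac1X\sum_{x\le X}\|fg_r\|_{U^d((x,x+H])}\longrightarrow0 .$$
\end{thm}

This is the analogue for Selmer ranks, in the range \eqref{H}, of Tao's local uniformity conjecture for the Liouville function \cite{Tao}. That conjecture was proved for $H\ge X^\theta$, with $\theta>0$ fixed, in \cite{MRTTZ}.

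Here is an outline of the proof. A typical integer has many factorizations $n=Dm$, where $D=p_0\cdots p_t$ and the primes $p_a$ are slightly larger than any power of $\log X$. The inverse theorem for the Gowers norms lets us pass from $n$ to $m$, and from the length $H$ to a bounded length. It then suffices to show that, for a typical \emph{fixed} $m$ and bounded distinct shifts $h_i$, the numbers
$$s(D(m+h_1)),\ \dots,\ s(D(m+h_k))$$
become independent as $D$ varies.

The large sieve shows that the Legendre symbols involving a prime of $D$ are jointly equidistributed. We have no joint control of the symbols among the primes of the $m+h_i$. The main point is that none is needed. We prove in Theorem \ref{model} that a common random twist makes the Selmer groups independent whatever those symbols are, provided that the groups have bounded dimension at the start. This proviso concerns one curve at a time, so it can be deduced from Kane's theorem.

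The random model is that of Swinnerton-Dyer \cite{SD}, and the moments are those found by Heath-Brown \cite{HB2} and explained by Poonen and Rains \cite{PR}. The new features of Theorem \ref{model} are its uniformity in the bad primes and its treatment of several curves together. Our use of the Tur\'an--Kubilius inequality follows K\'atai \cite{Katai} and Bergelson--Richter \cite{BR}, and the use of high moments in the large sieve follows Elliott \cite{Elliott}.

\begin{remark}
We fall short of the full analogue of Chowla's conjecture: the method does not treat a single fixed gap such as $h=1$. It also gives nothing about the higher $2$-descents or the odd part of $\Sha$.
\end{remark}

\medskip\noindent{\bf Notations and Conventions.}
Legendre symbols $[u/p]$ and Hilbert symbols $(u,u')_v$ take values in $\BF_2$. The letter $\BE$ denotes an average. Let $\Sigma_0$ consist of $\infty$ and the primes dividing $2b_1b_2b_3$, and let $U_0$ be the group of $\Sigma_0$-units modulo squares. Implied constants may depend on $E$ and on all parameters declared to be fixed. We use two known facts about $s(n)$.
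\begin{itemize}
\item[(i)] The parity of $s(n)$ depends only on the classes of $n$ in $\BQ_v^\times/\BQ_v^{\times2}$ for $v\in\Sigma_0$ (Kramer \cite{Kramer}).
\item[(ii)] Among the square-free positive integers, those with $s(n)=r$ have density $\alpha_r/2$ (Kane \cite{Kane}). Summing over square factors, we see that the upper density $\vartheta(C)$ of $\{n\ge1:s(n)>C\}$ tends to $0$ as $C\to\infty$.
\end{itemize}
Euler's identity $\sum_rz^r/\prod_{l=1}^r(2^l-1)=\prod_{l\ge1}(1+2^{-l}z)$, taken at $z=\pm2^{j+1}$, gives
\begin{equation}\label{euler}
\sum_{r\text{ even}}\alpha_r2^{jr}=\sum_{r\text{ odd}}\alpha_r2^{jr}=\prod_{l=1}^j(1+2^l)\qquad(j\ge0).
\end{equation}

\section{Descent and Legendre Symbols}

In this section we write the Selmer group of a twist as the solution space of a linear system in which the primes of $D$ are separated from all the others.

Put $M=E[2]=\{0,T_1,T_2,T_3\}$, where $T_i=(e_i,0)$, and let $\omega:M\times M\to\BF_2$ be the Weil pairing. For a field $K$ of characteristic zero, $H^1(K,M)=K^\times\otimes M$. A class $c$ has coordinates $c_i=\omega(c,T_i)\in K^\times/K^{\times2}$, whose product is trivial. On the model $y^2=\prod_i(x-ne_i)$ of $E^{(n)}$, the Kummer map $\delta_n$ is given by $c_i=x-ne_i$ away from the $2$-torsion. On the $2$-torsion it is
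\begin{equation}\label{torsion}
\delta_n(T)=\delta_1(T)+n\otimes T.
\end{equation}
Here $\delta_1(T_i)\in U_0\otimes M$ has $i$-th coordinate $b_i$, and $j$-th coordinate $e_i-e_j$ for $j\ne i$. For $\sigma\in\Hom(U_0,\BF_2)$ define $\gamma(\sigma)\in\End(M)$ by $\gamma(\sigma)T=\sigma(\delta_1(T))$.

\begin{lem}\label{gamma}
The endomorphisms $\gamma(\sigma)$ generate $\End(M)$ as a unital algebra, and
\begin{equation}\label{trace}
\omega(\gamma(\sigma)T,T')+\omega(T,\gamma(\sigma)T')=\sigma(-1)\,\omega(T,T').
\end{equation}
\end{lem}

\begin{proof}
The identity follows from $\sigma(e_i-e_j)+\sigma(e_j-e_i)=\sigma(-1)$. The line spanned by $T_i$ is stable under $\gamma(\sigma)$ if and only if $\sigma(b_i)=0$. Since no $b_i$ is a square, the algebra acts irreducibly, so it is $\BF_4$ or $\End(M)$. Now take $\sigma$ to be the sign character. Only $b_2$ is negative, so $\gamma(\sigma)$ preserves exactly two of the three lines. No element of $\BF_4$ does this.
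\end{proof}

The local Tate pairing is $\langle c,c'\rangle_v=(c_1,c_2')_v+(c_1',c_2)_v$, and each local Kummer image is its own annihilator. We need an explicit quadratic refinement of the kind studied in \cite{PR}.

\begin{lem}\label{Q}
Put $Q_v(c)=(b_1c_1,b_2c_2)_v$. Then
$$Q_v(c+c')=Q_v(c)+Q_v(c')+\langle c,c'\rangle_v.$$
The form $Q_v$ vanishes on the local Kummer image of every twist of $E$, and on unramified classes if $v\notin\Sigma_0$. For a global class $c$ we have $\sum_vQ_v(c)=0$.
\end{lem}

\begin{proof}
Since $b_1+b_2=(e_1-e_2)^2$, we have $(b_1,b_2)_v=0$, and the first formula follows. Every class in the Kummer image comes from a point outside the $2$-torsion. For such a point the three non-zero numbers
$$a_1=(e_2-e_3)(x-ne_1),\quad a_2=(e_3-e_1)(x-ne_2),\quad a_3=(e_1-e_2)(x-ne_3)$$
have sum zero, so $(-a_2/a_3,-a_1/a_3)_v=0$. Modulo squares the two entries are $b_1c_1$ and $b_2c_2$. The remaining assertions are standard properties of the Hilbert symbol.
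\end{proof}

Let $\Sigma\supset\Sigma_0$ be a finite set of places. Let $U$ be the group of $\Sigma$-units modulo squares, and put $U^*=\Hom(U,\BF_2)$. A prime $p\notin\Sigma$ defines $\sigma_p=[\,\cdot\,/p]\in U^*$.

The space $V=\bigoplus_{v\in\Sigma}\BQ_v^\times/\BQ_v^{\times2}$ has dimension $2|\Sigma|$. It is the direct sum of $U$ and the subspace $V'$ of classes that are positive at $\infty$ and units at the finite places. By Hilbert reciprocity $U$ is its own annihilator, so the Hilbert symbols identify $V'$ with $U^*$. We therefore write
$$V=U\oplus U^*.$$
By reciprocity again, the image in $V$ of a prime $p\notin\Sigma$ is $(0,\sigma_p)$.

Let $D=p_0\cdots p_t$ be a product of distinct primes outside $\Sigma$, and write $\sigma_a=\sigma_{p_a}$. The \emph{symbol data} of $D$ are
$$\sigma_0,\dots,\sigma_t\in U^*,\qquad [p_b/p_a]\in\BF_2\quad(0\le a<b\le t).$$
All values occur, by Dirichlet's theorem. Put $\eta=\sigma_0+\dots+\sigma_t$, and define a matrix $(A_{ab})_{1\le a,b\le t}$ by
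$$A_{ab}=[p_b/p_a]\quad(a\ne b),\qquad A_{aa}=[(D/p_a)/p_a].$$

Let $m$ be a positive integer whose prime factors lie in $\Sigma$. Let $J\subset V\otimes M$ be the sum of the Kummer images of $E^{(mD)}$ at the places of $\Sigma$. It depends only on $m$ and $\eta$. For $z\in U^*\otimes M$ put
$$Y(z)=\{u\in U\otimes M:\ (u,z)\in J\}.$$
Finally, for $u\in U\otimes M$ and $\tau=(\tau_a)\in M^t$, put
\begin{equation}\label{system}
z(\tau)=\sum_{a=1}^t\sigma_a\otimes\tau_a,\qquad
\epsilon_a(u,\tau)=\sigma_a(u)+\bigl(\gamma(\sigma_a)+\sigma_a(m)\bigr)\tau_a+\sum_{b=1}^tA_{ab}\tau_b .
\end{equation}

\begin{prop}\label{descent}
The following hold.
\begin{enumerate}
\item The number $2^{s(mD)}$ counts the pairs $(u,\tau)$ with $u\in Y(z(\tau))$ and $\epsilon_a(u,\tau)=0$ for $1\le a\le t$. In particular, for given $m$, it depends only on the symbol data of $D$.
\item Write $s(m,\eta)=s(mp)$, where $p\notin\Sigma$ is any prime with $\sigma_p=\eta$. Then $|Y(z)|\le2^{s(m,\eta)}$ for all $z$, and the average of $|Y(z)|$ over $z\in U^*\otimes M$ is $1$.
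\item If $u\in Y(z(\tau))$, then $\sum_{a=1}^t\omega(\tau_a,\epsilon_a(u,\tau))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{torsion}, the Selmer classes unramified at $p_0$ form a complement to $\delta_{mD}(M)$. They have the form
$$c=u+\sum_{a=1}^tp_a\otimes\tau_a .$$
For any class of this form, the local conditions at $\Sigma$ say that $u\in Y(z(\tau))$.

At each $p_a$ the Kummer image is the image of $\delta_{mD}(M)$. For $a\geq 1$, the class $c+\delta_{mD}(\tau_a)$ is unramified at $p_a$, and its value on Frobenius is $\epsilon_a(u,\tau)$. So the condition at $p_a$ is $\epsilon_a=0$.

The condition at $p_0$ follows from the others. Indeed, reciprocity then gives $\langle c,\delta_{mD}(T)\rangle_{p_0}=0$ for all $T\in M$, so the unramified class $c$ is trivial at $p_0$. This proves (1).

Taking $t=0$ gives $|Y(0)|=2^{s(m,\eta)}$. Each $Y(z)$ is empty or a coset of $Y(0)$, and $\sum_z|Y(z)|=|J|=|U^*\otimes M|$. This proves (2).

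For (3), Lemma \ref{Q} gives $Q_{p_a}(c)=\omega(\tau_a,\epsilon_a)$ for $1\le a\le t$, and $Q_v(c)=0$ at every other place. Now sum over all places.
\end{proof}

\section{Independence of Quadratic Twists}

Let $m_1,\dots,m_k$ be positive integers whose prime factors lie in $\Sigma$. We call them \emph{separated} if their images in $U/U_0$ are distinct. In this section $\eta$ is given, and the symbol data of $D$ are chosen uniformly at random subject to $\sigma_0+\dots+\sigma_t=\eta$.

\begin{thm}\label{model}
Fix $k\geq1$, $r$ and $C$. As $t\to\infty$,
$$\BE\prod_{i=1}^kg_r(m_iD)\longrightarrow0,$$
uniformly in $\Sigma$, in separated $m_1,\dots,m_k$, and in those $\eta$ for which $s(m_i,\eta)\le C$ for all $i$.
\end{thm}

We prove this by computing all the mixed moments. Note first that $\sigma_1,\dots,\sigma_t$ are independent and uniform in $U^*$. Given these, the entries $A_{ab}$ with $a\le b$ are independent and uniform, since $A_{aa}$ contains the term $[p_0/p_a]$. The other entries satisfy
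\begin{equation}\label{QR}
A_{ba}=A_{ab}+\sigma_a(-1)\sigma_b(-1)\qquad(a<b).
\end{equation}

Fix $j_1,\dots,j_k\ge0$ and put
$$N=\bigoplus_{i=1}^kM\otimes\BF_2^{j_i},\qquad
\Gamma(\sigma)=\bigoplus_{i=1}^k\bigl(\gamma(\sigma)+\sigma(m_i)\bigr)\otimes1\in\End(N).$$
Extend $\omega$ to $N$ as an orthogonal sum. Then \eqref{trace} holds with $\Gamma$ in place of $\gamma$.

By Lemma \ref{gamma}, each of the $k$ actions $\sigma\mapsto\gamma(\sigma)+\sigma(m_i)$ makes $M$ an absolutely simple module. These modules are pairwise non-isomorphic, because for $i\ne i'$ some $\sigma$ vanishes on $U_0$ and has $\sigma(m_i)\ne\sigma(m_{i'})$. Hence the $\Gamma$-stable subspaces of $N$ are the spaces $\bigoplus_iM\otimes W_i$ with $W_i\subset\BF_2^{j_i}$. Likewise, the endomorphisms commuting with $\Gamma$ are the maps $\bigoplus_i1\otimes\Theta_i$.

Take $j_i$ copies of the system \eqref{system} for each $m_i$. By Proposition \ref{descent}, the number $\prod_i2^{j_is(m_iD)}$ counts the \emph{solutions} $(u,\tau)\in(U\otimes N)\times N^t$ of
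$$u\in Y_N(z(\tau)),\qquad
\epsilon_a:=\sigma_a(u)+\Gamma(\sigma_a)\tau_a+\sum_bA_{ab}\tau_b=0\quad(1\le a\le t).$$
Here $Y_N(z)$ is the product of the corresponding sets $Y$. Its size is $O(1)$, and its average size over $z\in U^*\otimes N$ is $1$. Implied constants in this section depend only on $C$ and the $j_i$.

Let $W\subset N$ be the span of $\tau_1,\dots,\tau_t$. We call a solution \emph{regular} if $W$ is $\Gamma$-stable and $u\in U\otimes W$.

\begin{lem}\label{irregular}
The expected number of solutions with a given $\tau$ is $O(|W|^{-t})$. The expected total number of solutions that are not regular is $O((3/4)^t)$.
\end{lem}

\begin{proof}
Fix $\tau$, and choose $S\subset\{1,\dots,t\}$ such that $(\tau_b)_{b\in S}$ is a basis of $W$. Given $\sigma_1,\dots,\sigma_t$, there are $O(1)$ choices of $u$. The entries $A_{ab}$ with $a\notin S$ and $b\in S$ are independent and uniform. So for each $u$ the equations hold with conditional probability at most $|W|^{-(t-|S|)}$. This proves the first assertion.

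The variable $z=z(\tau)$ is uniform in $U^*\otimes W$ and independent of $(\sigma_a)_{a\notin S}$. Condition on $z$, fix $u\in Y_N(z)$, and put
$$R=\{w\in W:\ \sigma(u)+\Gamma(\sigma)w\in W\text{ for all }\sigma\in U^*\}.$$
This set is empty or an affine subspace of $W$. It equals $W$ exactly when $W$ is $\Gamma$-stable and $u\in U\otimes W$. In the irregular case we thus have $|R|\le|W|/2$.

The equation $\epsilon_a=0$ implies that $\sigma_a(u)+\Gamma(\sigma_a)\tau_a\in W$. If $a\notin S$ and $\tau_a\notin R$, this is a non-trivial linear condition on $\sigma_a$, and these conditions are independent as $a$ varies. Combining this with the first paragraph, the expected number of irregular solutions with span $W$ is
$$\ll\sum_{\substack{R\subset W\\|R|\le|W|/2}}\ \sum_{\tau\in W^t}|W|^{-t}\,2^{-\#\{a:\ \tau_a\notin R\}}\ll(3/4)^t .$$
There are $O(1)$ choices of $W$.
\end{proof}

\begin{lem}\label{full}
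Suppose that every element of $N$ occurs among $\tau_1,\dots,\tau_t$. Then the expected number of solutions with this $\tau$ is exactly
$$|N|^{-t}\prod_i2^{j_i(j_i+1)/2}.$$
\end{lem}

\begin{proof}
By Fourier inversion, the expected number is
\begin{equation}\label{fourier}
|N|^{-t}\sum_{\xi\in(N^*)^t}\BE\sum_{u\in Y_N(z)}(-1)^{\sum_a\xi_a(\epsilon_a)},\qquad z=z(\tau).
\end{equation}
Average first over the $A_{ab}$ with $a\le b$. The only $\xi$ that survive satisfy $\xi_a(\tau_a)=0$ and $\xi_a(\tau_b)=\xi_b(\tau_a)$ for all $a,b$. Since the $\tau_a$ span $N$, these are exactly the tuples $\xi_a=\beta(\tau_a,\cdot)$ with $\beta$ an alternating form on $N$. By \eqref{QR}, the exponent is then
$$\sum_a\beta(\tau_a,\sigma_a(u))+\sum_a\beta(\tau_a,\Gamma(\sigma_a)\tau_a)+\sum_{a<b}\sigma_a(-1)\sigma_b(-1)\beta(\tau_a,\tau_b).$$

The first sum depends only on $z$ and $u$. Choose a quadratic form $q$ on $N$ with polar form $\beta$. The third sum equals
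$$q\Bigl(\sum_a\sigma_a(-1)\tau_a\Bigr)+\sum_a\sigma_a(-1)q(\tau_a),$$
and the first term here depends only on $z$. The exponent is therefore a function of $(z,u)$ plus $\sum_a\sigma_a(\ell(\tau_a))$, where $\ell:N\to U$ is defined by
$$\sigma(\ell(w))=\beta(w,\Gamma(\sigma)w)+\sigma(-1)q(w)\qquad(\sigma\in U^*).$$

Suppose that $\ell$ is not linear. Since the $\tau_a$ take every value, the linear form $\sum_a\sigma_a(\ell(\tau_a))$ in $(\sigma_1,\dots,\sigma_t)$ does not factor through $z$. It is then uniformly distributed given $z$, and $\beta$ contributes zero to \eqref{fourier}.

The map $\ell$ is linear if and only if
$$\beta(\Gamma(\sigma)w,w')+\beta(w,\Gamma(\sigma)w')=\sigma(-1)\beta(w,w')$$
for all $\sigma,w,w'$. Write $\beta(w,w')=\omega(w,\Theta w')$. By \eqref{trace}, the condition says that $\Theta$ commutes with $\Gamma$, so that $\Theta=\bigoplus_i1\otimes\Theta_i$. Such a form $\beta$ is alternating exactly when every $\Theta_i$ is symmetric. There are thus $\prod_i2^{j_i(j_i+1)/2}$ forms left.

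For each of them, Proposition \ref{descent}(3) and its polarization show that $\sum_a\beta(\tau_a,\epsilon_a)=0$ whenever $u\in Y_N(z)$. Since $z$ is uniform in $U^*\otimes N$, each contributes $\BE|Y_N(z)|=1$ to the sum over $\xi$.
\end{proof}

\begin{prop}\label{moments}
Uniformly under the hypotheses of Theorem \ref{model},
$$\lim_{t\to\infty}\BE\prod_{i=1}^k2^{j_is(m_iD)}=\prod_{i=1}^k\prod_{l=1}^{j_i}(1+2^l).$$
\end{prop}

\begin{proof}
Only $o(|N|^t)$ tuples $\tau$ omit an element of $N$. By Lemma \ref{full} and the first assertion of Lemma \ref{irregular}, the expected number of solutions with span $N$ tends to $\prod_i2^{j_i(j_i+1)/2}$.

The regular solutions with span $\bigoplus_iM\otimes W_i$ are the solutions of full span for the system in which $j_i$ is replaced by $\dim W_i$. The irregular solutions are negligible by Lemma \ref{irregular}. Hence the limit is
$$\prod_{i=1}^k\ \sum_{W_i\subset\BF_2^{j_i}}2^{\dim W_i(\dim W_i+1)/2},$$
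and the $q$-binomial theorem evaluates this as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Consider any sequence of admissible choices with $t\to\infty$. By fact (i), the parity of $s(m_iD)$ is determined by $m_i$ and $\eta$. Passing to a subsequence, we may assume that these parities are constant. By Proposition \ref{moments} we may also assume that the law of $(s(m_iD))_i$ converges to a probability measure $\mu$ having the stated moments.

These moments and parities determine $\mu$. To see this, for $\rho\geq0$ put
$$\phi_\rho(z)=\prod_{s\ge0,\ s\equiv \rho\ (2),\ s\ne \rho}(1-2^{-s}z).$$
Among the points $2^s$ with $s\geq 0$ and $s\equiv\rho\bmod 2$, this function is non-zero only at $2^\rho$. Its $j$-th Taylor coefficient is at most $2^{-j^2+O(j)}$ in absolute value, whereas $\prod_{l\le j}(1+2^l)=2^{j^2/2+O(j)}$. So we may integrate $\prod_i\phi_{\rho_i}(2^{s_i})$ term by term, and this recovers the mass of $\mu$ at $(\rho_1,\dots,\rho_k)$.

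By \eqref{euler}, $\mu$ is therefore the product of the laws $(\alpha_\rho)$ on the given parity classes. The function defining $g_r$ has mean zero for each factor.
\end{proof}

\section{Averaging Argument on Small Twists}

We now realize the random model by actual primes. Fix $t$, and put
$$\CL=\log X,\qquad B=(\log H/\log\log X)^{1/3},\qquad \lambda=1+\frac1{t+1}.$$
Then $B\to\infty$. By a \emph{block} we mean an interval $I=(P,\lambda P]$, where $P=\lambda^j\CL^B$ for an integer $j\ge0$ and $\lambda P\le\CL^{B^2}$. Write $P(I)=P$. Let $\CP$ be the set of primes lying in some block. By Mertens' theorem,
$$\Lambda:=\sum_{p\in\CP}\frac1p=\log B+O(1)\longrightarrow\infty .$$

Choose $p_0,\dots,p_t\in\CP$ independently, giving $p$ the probability $1/(p\Lambda)$. Put $D=p_0\cdots p_t$, so that $D\le H^{o(1)}$. Let $\mathbf I=(I_0,\dots,I_t)$ be the tuple of blocks containing these primes. We write $\BE_{D\mid\mathbf I}$ for the conditional average, and set
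$$Z_{\mathbf I}=\frac{2X}{P(I_0)\cdots P(I_t)}=X^{1-o(1)}.$$
Since $\lambda^{t+1}<3$, we have
\begin{equation}\label{range}
2X/D\le Z_{\mathbf I}\le 3\cdot 2X/D .
\end{equation}

\begin{lem}\label{TK}
Put $\nu(n)=\BE_D\,D\,1_{D\mid n}$. Uniformly for $Z\ge\sqrt X$,
$$\BE_{n\le Z}|\nu(n)-1|^2=o(1).$$
The same holds with $p_0$ in place of $D$.
\end{lem}

\begin{proof}
Since $D\le X^{o(1)}$, the mean of $\nu$ is $1+o(1)$. The mean of $\nu^2$ is $\BE\gcd(D,D')+o(1)$, where $D'$ is an independent copy of $D$. Sort the pairs $(D,D')$ according to the coincidences among their $2t+2$ primes. A prime occurring $a\ge1$ times in $D$ and $b\ge1$ times in $D'$ contributes a factor of at most
$$\sum_{p\in\CP}\frac{p^{\min(a,b)}}{(p\Lambda)^{a+b}}\le\frac1\Lambda .$$
Hence $\BE\gcd(D,D')=1+O(1/\Lambda)$.
\end{proof}

Fix distinct integers $h_1,\dots,h_k\ge0$. Given $m$, put $m_i=m+h_i$, and let $\Sigma$ consist of $\Sigma_0$ and the primes dividing $m_1\cdots m_k$. We represent the elements of $U$ by square-free integers of either sign.

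\begin{lem}\label{equi}
Uniformly in $\mathbf I$, all but $o(Z_{\mathbf I})$ integers $m\le Z_{\mathbf I}$ have the following properties.
\begin{enumerate}
\item The integers $m_1,\dots,m_k$ are separated.
\item Given $\mathbf I$, the primes $p_a$ are distinct and outside $\Sigma$ with probability $1-o(1)$. Conditional on this event, the law of the symbol data of $D$ is within $o(1)$ of the uniform law in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=Z_{\mathbf I}$. If $m_im_j\in U_0$ with $i\neq j$, then $m_i$ is a bounded multiple of a square, since $\gcd(m_i,m_j)$ divides $h_i-h_j$. This excludes $O(\sqrt Z)$ values of $m$ and proves (1).

By the Hardy--Ramanujan theorem we may assume that $|U|\le\CL^k$. The probability that the $p_a$ fail to be distinct and outside $\Sigma$ is then $O(\CL^{-B/2})$. The group of symbol data has $O(\CL^{k(t+1)})$ characters. By Parseval's identity, it suffices to show that the squares of the non-trivial Fourier coefficients have sum $o(1)$. Since $B\to\infty$, we may ignore an error $O(\CL^{-B/2})$ in each coefficient. The coefficients are then the averages
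\begin{equation}\label{coef}
\BE_{D\mid\mathbf I}\prod_{a=0}^t\Bigl(\frac{u_a}{p_a}\Bigr)\prod_{(a,b)\in G}\Bigl(\frac{p_b}{p_a}\Bigr),
\end{equation}
where $u_a\in U$ and $G$ is a set of pairs $a<b$. Within a block $(P,\lambda P]$, each prime has conditional probability $O(P^{-1}\log P)$.

Suppose first that $G$ contains a pair $(a,b)$. Fix the other primes, and apply the bilinear estimate \cite[Lemma 4]{HB1}: for odd $n,n'$ and coefficients bounded by $1$,
$$\sum_{P<n\le2P}\ \sum_{P'<n'\le2P'}x_ny_{n'}\Bigl(\frac{n'}{n}\Bigr)\ll PP'\min(P,P')^{-1/32}.$$
It shows that \eqref{coef} is $O(\CL^{2-B/32})$. These terms contribute $o(1)$ in total.

When $G$ is empty, \eqref{coef} factors. Fix one of the blocks $I_a=(P,\lambda P]$, and let $\kappa(u)$ be the conditional average of $(\frac up)$ over its primes. It remains to prove that, for almost all $m$,
\begin{equation}\label{kappa}
\sum_{1\ne u\in U}\kappa(u)^2=o(1).
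\end{equation}
For a square-free integer $u$ and any fixed $\varepsilon>0$, the number of $m\le Z$ for which $u\in U$ is
\begin{equation}\label{count}
\ll|u|^\varepsilon(Z/|u|+1).
\end{equation}
The large sieve \cite[Theorem 7.13]{IK}, applied to the $l$-th power of the sum defining $\kappa$, gives
\begin{equation}\label{LS}
\sum_{\substack{|u|\le Q\\ u\text{ square-free}}}\kappa(u)^{2l}\ll\bigl(Q^2+(2P)^l\bigr)\,l!\,\Bigl(\frac{c\log P}{P}\Bigr)^l ,
\end{equation}
where $c$ depends only on $t$ and the implied constant is absolute.

Consider first the terms of \eqref{kappa} with $|u|\le\sqrt P$. By \eqref{count}, their average over $m$ is
$$\ll\sum_{u\ne1,\ |u|\le\sqrt P}|u|^{-1/2}\kappa(u)^2 .$$
The part with $|u|\le(\log P)^4$ is $o(1)$ by the Siegel--Walfisz theorem. The rest is $O(1/\log P)$, by \eqref{LS} with $l=1$. By Markov's inequality, these terms have sum $o(1)$ for almost all $m$.

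Now call $u$ \emph{bad} if $|u|>\sqrt P$ and $|\kappa(u)|>\CL^{-k}$. The remaining terms of \eqref{kappa} that are not bad have sum at most $|U|\CL^{-2k}=o(1)$. For $\sqrt P\le Q\le X^{2k}$, take $l=\lceil2\log Q/\log P\rceil$ in \eqref{LS}. Then $l\log P\le4\log Q\ll\CL$, so the number of bad $u$ with $|u|\le Q$ is
$$\ll\CL^{(2k+2)l}\le Q^{(8k+8)/B}.$$
Every element of $U$ is $O(X^k)$ in absolute value. Summing \eqref{count} dyadically over the bad $u$, we find that $U$ contains a bad element for at most $O(ZP^{-1/4})+X^{o(1)}=o(Z)$ values of $m$. This proves \eqref{kappa}.
\end{proof}

\begin{prop}\label{key}
For fixed $r$ and fixed distinct $h_1,\dots,h_k\ge0$, with $k\geq1$,
$$\lim_{t\to\infty}\ \limsup_{X\to\infty}\ \BE_{\mathbf I}\,\BE_{m\le Z_{\mathbf I}}\Bigl|\BE_{D\mid\mathbf I}\prod_{i=1}^kg_r\bigl(D(m+h_i)\bigr)\Bigr|=0 .$$
\end{prop}

\begin{proof}
Let $\theta_C(m)$ be the proportion of $\eta\in U^*$ with $s(m,\eta)>C$. By Proposition \ref{descent}, it does not change when $\Sigma$ is enlarged. We claim that
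\begin{equation}\label{tight}
\BE_{\mathbf I}\,\BE_{m\le Z_{\mathbf I}}\theta_C(m)\le2\vartheta(C)+o(1).
\end{equation}

Fix $I_1,\dots,I_t$, and put $Z=4X/(P(I_1)\cdots P(I_t))$. For $p_0\in I_0$ we have $Z_{\mathbf I}\le Z/p_0\le2Z_{\mathbf I}$. By Lemma \ref{equi}, the element $\sigma_{p_0}$ is nearly uniform for almost all $m$. Hence
$$\BE_{m\le Z_{\mathbf I}}\theta_C(m)\le2\,\BE_{p_0\mid I_0}\,\BE_{m\le Z/p_0}1_{s(p_0m)>C}+o(1).$$
Average over $I_0$. By Lemma \ref{TK}, the right side becomes $2\,\BE_{n\le Z}1_{s(n)>C}+o(1)$. This proves \eqref{tight}. Replacing $m$ by $m+h_i$ in \eqref{tight} changes its left side by $o(1)$.

By Lemma \ref{equi}, we may replace $\BE_{D\mid\mathbf I}$ in the proposition by the uniform average over symbol data, and assume that the $m+h_i$ are separated. Condition on $\eta$, which is uniform in $U^*$. By \eqref{tight}, the cases in which some $s(m+h_i,\eta)$ exceeds $C$ contribute at most $2k\vartheta(C)+o(1)$. By Theorem \ref{model}, the other cases contribute an amount that tends to zero as $t\to\infty$, uniformly in $X$. Finally let $C\to\infty$ and use fact (ii).
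\end{proof}

\section{Proof of Main Results}

We use three results on the Gowers norms of functions bounded by $1$. A \emph{nilsequence} is a function $n\mapsto\Phi(a^ny)$, where $y$ lies on a nilmanifold $\mathcal G/\Delta$, $a\in\mathcal G$, and $\Phi$ is Lipschitz with $|\Phi|\le1$.

\begin{itemize}
\item[(a)] \emph{The inverse theorem} \cite{GTZ}. Given $d\geq2$ and $\delta>0$, there are $c>0$, a finite list of $(d-1)$-step nilmanifolds and a Lipschitz bound with the following property. If $\|F\|_{U^d(I)}\ge\delta$, then $|\BE_{n\in I}F(n)\varphi(n)|\ge c$ for some nilsequence $\varphi$ with these data.
\item[(b)] \emph{Its converse} \cite[\S11]{GT}. For such data and $\varepsilon>0$, there is $K$ such that
$$|\BE_{n\in I}F(n)\varphi(n)|\le\varepsilon+K\|F\|_{U^d(I)}$$
for every interval $I$, every $F$, and every nilsequence $\varphi$ with these data.
\item[(c)] \emph{The generalized von Neumann theorem} \cite[\S7]{GT}. Fix pairwise non-proportional integral linear forms $\psi_0,\dots,\psi_l$ in two variables, mapping $[1,H]^2$ into $[1,CH]$. There is $d$ such that $\BE_{v\in[1,H]^2}\prod_iF_i(\psi_i(v))\to0$ whenever $H\to\infty$ and $\min_i\|F_i\|_{U^d([1,CH])}\to0$.
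\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F=fg_r$, where $f$ may depend on $X$. Suppose that the theorem fails. Then there is $\delta>0$ such that, along a sequence of $X$, we have $\|F\|_{U^d((x,x+H])}\ge\delta$ for at least $\delta X$ integers $x\le X$. By (a), there are nilsequences $\varphi_x$ with fixed data and a constant $c_1>0$ such that
$$c_1\le\BE_{x\le X}\Bigl|\frac1H\sum_{x<n\le x+H}F(n)\varphi_x(n)\Bigr| .$$

Fix integers $L$ and $t$, to be chosen below. By Lemma \ref{TK}, inserting the weight $\nu(n)$ changes the right side by $o(1)$. Thus
$$c_1\le\BE_D\,\BE_{x\le X}\Bigl|\frac DH\sum_{x<Dm\le x+H}F(Dm)\varphi_x(Dm)\Bigr|+o(1).$$
Since $H/D\to\infty$, we may replace $m$ by $m+l$ in the summand and average over $1\le l\le L$, again with error $o(1)$.

The function $l\mapsto\varphi_x(D(m+l))$ is a nilsequence on the same nilmanifold, with the same $\Phi$. Apply (b) to it with $\varepsilon=c_1/4$. The resulting constant $K$ does not depend on $L$ or $t$. Each $m\le2X/D$ occurs for at most $H$ values of $x$, and no larger $m$ occurs. Therefore
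\begin{equation}\label{lower}
c_1/2\le2K\,\BE_D\,\BE_{m\le2X/D}\|F(D\,\cdot)\|_{U^d((m,m+L])}+o(1).
\end{equation}

With probability $1-o(1)$, the integer $D$ is prime to $(m+1)\cdots(m+L)$. In that case $F(D(m+l))=f(D)f(m+l)g_r(D(m+l))$, and removing the factor $f(D)$ does not decrease the norm. By \eqref{range} and H\"older's inequality, the double average in \eqref{lower} is at most $(3\mathcal Q)^{1/2^d}+o(1)$, where
$$\mathcal Q=\BE_{\mathbf I}\,\BE_{m\le Z_{\mathbf I}}\,\BE_{D\mid\mathbf I}\,\|f(\cdot)g_r(D\,\cdot)\|^{2^d}_{U^d((m,m+L])} .$$

Expand the Gowers norm. The parallelepipeds in $[1,L]$ with a repeated vertex form a proportion $O_d(1/L)$ of the total. Each of the others has distinct vertices $h_1,\dots,h_{2^d}$. The factors involving $f$ do not depend on $D$, so the corresponding term is at most
$$\BE_{\mathbf I}\,\BE_{m\le Z_{\mathbf I}}\Bigl|\BE_{D\mid\mathbf I}\prod_{i=1}^{2^d}g_r\bigl(D(m+h_i)\bigr)\Bigr|$$
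in absolute value. For fixed $L$ there are finitely many such terms, and Proposition \ref{key} gives
$$\limsup_{t\to\infty}\ \limsup_{X\to\infty}\ \mathcal Q\ll_d1/L .$$
Choosing first $L$ and then $t$ sufficiently large contradicts \eqref{lower}.
\end{proof}

In the last two proofs, $f$ is the indicator function of the square-free integers.

\begin{proof}[Proof of Theorem \ref{short}]
Apply Theorem \ref{main} with $d=2$, and (b) with $\varphi=1$. For almost all $x\leq X$ we get
$$\sum_{x<n\le x+H}f(n)g_r(n)=o(H).$$
The square-free integers with $s(n)\equiv r\bmod2$ are those in three residue classes modulo $8$, and they have density $3/\pi^2$. Their indicator function is approximated arbitrarily well in mean by periodic functions. So almost every interval $(x,x+H]$ contains $(3/\pi^2+o(1))H$ of them. The theorem now follows from the definition of $g_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
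Write $1_{s(n)=r_i}=g_{r_i}(n)+\alpha_{r_i}1_{s(n)\equiv r_i\bmod2}$ and expand the product over $i$. The term containing no $g_{r_i}$ is the stated main term. Each other term has the form $\sum_{n\le X}\prod_iF_i(n+ih)$, where $|F_i|\le1$ for all $i$ and $F_j=fg_{r_j}$ for some $j$. It suffices to prove that
$$\BE_{h\le H}\,c(h)\,\BE_{n\le X}\prod_{i=0}^kF_i(n+ih)=o(1),$$
uniformly for $|c(h)|\le1$. Since $H=o(X)$, the left side equals
$$\BE_{x\le X}\,\BE_{y,h\le H}\,c(h)\prod_{i=0}^kF_i(x+y+ih)+o(1).$$
The forms $h,y,y+h,\dots,y+kh$ are pairwise non-proportional. By Theorem \ref{main}, applied with length $(k+1)H$, the function $F_j$ has Gowers norm $o(1)$ on $(x,x+(k+1)H]$ for almost all $x$. The result follows from (c).
\end{proof}

\end{document}
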